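\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\nn}{\mathrm n}
\newcommand{\dd}{\mathrm a}
\newcommand{\zz}{\mathfrak z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\srp}{srp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}

\title[Exact formulas for moments of reciprocal sums]{Exact formulas and optimal error terms for moments of reciprocal sums for partitions into distinct parts}
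\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s_m(n)$ be the $m$-th moment of the sum of the reciprocals of the parts, taken over the partitions of $n$ into distinct parts. Bringmann, Kim, and Kim gave formulas for $s_1(n)$ and $s_2(n)$ with errors $O(n^{1/2})$ and $O(n^{3/2})$. We prove an exact formula of Rademacher type for every $m$. The series converges if $m=1$. If $m\ge2$ it diverges, but its smoothed partial sums converge to $s_m(n)$. For $m\ge2$, cutting the series at $\sqrt n$ leaves an error $O(n^{m/2-3/4})$, and this is best possible.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

A \emph{partition} of $n$ is a way of writing $n$ as an unordered sum of positive integers, its \emph{parts}. The number $p(n)$ of partitions of $n$ is the $n$-th coefficient of $P(q):=\prod_{r\ge1}(1-q^r)^{-1}$. Hardy and Ramanujan \cite{HR} used the modularity of $P$ to approximate $p(n)$ by about $\sqrt n$ explicit terms, and Rademacher \cite{Ra} refined their approximation to a convergent series. Its terms are built from Bessel functions and the roots of unity $\omega_{h,k}:=e^{\pi i s(h,k)}$, where $s(h,k)$ is the Dedekind sum. Hua \cite{Hua} found the corresponding series for the size of the set $\mathcal D_n$ of partitions of $n$ into distinct parts.

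Write $\srp(\lambda)$ for the sum of the reciprocals of the parts of $\lambda$. Graham \cite{Gr} showed that $\srp$ takes the value $1$ on $\mathcal D_n$ for all $n\ge78$. The distribution of $\srp$ is described by the moments
\[
 s_m(n):=\sum_{\lambda\in\mathcal D_n}\srp(\lambda)^m .
\]
Kim and Kim \cite{KK} found the main terms of $s_1(n)$ and $s_2(n)$, and Bridges \cite{Br} determined the limiting distribution. The most precise formulas known to us are due to Bringmann, Kim, and Kim \cite[Theorems 1.1 and 1.3]{BKK1}. They express $s_1(n)$ and $s_2(n)$ as sums over odd $k\le\sqrt n$, with errors $O(n^{1/2})$ and $O(n^{3/2})$. In \cite{BKK2} the same authors related the generating functions of all moments to Eisenstein series and raised the problem of sharper asymptotics for $s_m(n)$.

In this paper we prove exact formulas for all moments, and for $m\ge2$ we find the true order of the error at $\sqrt n$. We begin with $m=1$. Throughout, $\sum_h^*$ runs over $0\le h<k$ with $\gcd(h,k)=1$, and $I_s$, $K_s$ are the modified Bessel functions. For odd $k$ put
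\[
 X_k:=\frac{\pi\sqrt{24n+1}}{6\sqrt2\,k},\qquad a_{h,k}:=\pi i\big(s(h,k)-2s(2h,k)\big)-\log 2,
\]
and
\begin{multline}\label{E:T1}
 T_{1,k}(n):=\sideset{}{^*}\sum_h\frac{\omega_{h,k}}{\omega_{2h,k}}e^{-\frac{2\pi inh}k}\Bigg(\left(a_{h,k}+\frac{\log(48n+2)}4\right)\frac{\pi I_1(X_k)}{k\sqrt{24n+1}}\\
 +\frac{\pi^2I_2(X_k)}{4\sqrt2\,k^2(24n+1)}+\frac{3\sqrt2\,I_0(X_k)}{24n+1}-\frac{\pi K_1(X_k)}{2k\sqrt{24n+1}}\Bigg).
\end{multline}

\begin{thm}\label{T:One}
For every $n\in\N$ we have the convergent expansion
\[
 s_1(n)=\sum_{k\ge1,\ 2\nmid k}T_{1,k}(n).
\]
For integers $N\ge\lfloor\sqrt n\rfloor$, the terms with $k>N$ sum to $O(N^{-\frac16+\e})$, uniformly in $n$. In particular, the error at $N=\lfloor\sqrt n\rfloor$ is $O(n^{-\frac1{12}+\e})$.
\end{thm}

\begin{rem}
The terms \eqref{E:T1} differ from those of \cite[Theorem 1.1]{BKK1} in two ways. First, the $K_1$-term is new. Second, \cite{BKK1} uses the principal logarithm of $\omega_{h,k}/(2\omega_{2h,k}^2)$ in place of $a_{h,k}$. The branch that Dedekind's transformation formula produces is $a_{h,k}$, and it is not always principal: for instance $s(6,11)-2s(12,11)=-\frac{25}{22}$. We read the results of \cite{BKK1} with this correction.
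\end{rem}

For the higher moments we need the Bell polynomials $Y_m$, defined by
\[
 \sum_{m\ge0}Y_m(x_1,x_2,\dots)\frac{t^m}{m!}=\exp\bigg(\sum_{j\ge1}x_j\frac{t^j}{j!}\bigg).
\]
Let $k$ be odd and $\gcd(h,k)=1$. With the Hurwitz zeta function and the polylogarithm, set
\[
 L_j(s):=-k^{-j-s}\sum_{a=1}^k\zeta\!\left(j+s,\tfrac ak\right)\Li_{s+1-j}\!\left(-e^{\frac{2\pi iah}k}\right)\qquad(j\ge2).
\]
The singularity at $s=1-j$ is removable. Let $\Lambda=(\Lambda_1,\Lambda_2,\dots)$ be given by
\[
 \Lambda_1(z):=a_{h,k}-\frac{\Log z}2+\frac{\pi z}{4k},\qquad
 \Lambda_j(z):=\sum_{r=0}^j\frac{L_j(-r)}{r!}\left(-\frac{2\pi z}k\right)^r\quad(j\ge2),
\]
where $\Log$ is the principal branch. Expand $Y_m(\Lambda(z))=\sum_{0\le r,\ell\le m}b_{r,\ell}(h,k)z^r\Log^\ell z$ and define
\begin{equation}\label{E:Tm}
 T_{m,k}(n):=\frac{\sqrt2\,\pi}k\sideset{}{^*}\sum_h\frac{\omega_{h,k}}{\omega_{2h,k}}e^{-\frac{2\pi inh}k}\sum_{r,\ell}b_{r,\ell}(h,k)\left[\frac{\partial^\ell}{\partial s^\ell}\frac{I_{s+1}(X_k)}{(48n+2)^{\frac{s+1}2}}\right]_{s=r}.
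\end{equation}
For $m=1$ this is \eqref{E:T1}, because $[\frac{\partial}{\partial s}I_s(x)]_{s=1}=K_1(x)-I_0(x)/x$.

\begin{thm}\label{T:Exact}
Let $m\ge2$ and $n\in\N$.
\begin{enumerate}
\item Let $W$ be a smooth, compactly supported function on $[0,\infty)$ which equals $1$ near $0$. Then
\[
 s_m(n)=\lim_{N\to\infty}\sum_{2\nmid k}W\!\left(\frac kN\right)T_{m,k}(n).
\]
More precisely, uniformly in $n$ and $N\ge\sqrt n$,
\[
 s_m(n)=\sum_{2\nmid k}W\!\left(\frac kN\right)T_{m,k}(n)+O\!\left(n^{\frac m2-\frac34}\left(\frac{\sqrt n}N\right)^{1-\e}\right).
\]
\item We have $\limsup_{k\to\infty}k^{2-m}|T_{m,k}(n)|>0$. Hence the unweighted series diverges.
\end{enumerate}
\end{thm}

Part (1) also holds for $m=1$, with $n^{-\frac1{12}+\e}$ in place of $n^{\frac m2-\frac34}$. Our last result concerns the sharp truncation used in \cite{BKK1}.

\begin{thm}\label{T:Sharp}
Let $E_m(n):=s_m(n)-\sum_{k\le\sqrt n,\,2\nmid k}T_{m,k}(n)$. For $m\ge2$ we have
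\[
 E_m(n)=O\!\left(n^{\frac m2-\frac34}\right).
\]
For every $m\ge1$ we have $\limsup_{n\to\infty}n^{\frac34-\frac m2}|E_m(n)|>0$.
\end{thm}

\begin{rem}
The summands of \cite[Theorem 1.3]{BKK1} arise from $T_{2,k}(n)$ by dropping terms that decay exponentially in $X_k$. Since $\sum_h^*|a_{h,k}|\ll k^{1+\e}$, this changes the sum over $k\le\sqrt n$ by $O(n^\e)$. So the error $O(n^{3/2})$ there improves to $O(n^{1/4})$, and no further.
\end{rem}

The main difficulty is that $b_{0,0}(h,k)$ is as large as $k^m$ when $h/k$ is close to a fraction with small even denominator. Thus the error terms of the Circle Method cannot be estimated in absolute value. The cancellation we need comes from the multiplier of $\eta(2\tau)/\eta(\tau)$, which is nontrivial at both cusps of $\Gamma_0(2)$. We exploit it by averaging along horocycles and using the decay of matrix coefficients, in the spirit of Venkatesh \cite{Ve}. Kloosterman sums twisted by one modular symbol, which resemble the sums in \eqref{E:T1}, are treated by other methods in \cite{DFS}.

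Section \ref{S:Prelim} collects the tools. In Section \ref{S:PP} we describe the generating functions near rational points, and in Section \ref{S:CM} we set up the Circle Method. The exact formulas and upper bounds are proved in Section \ref{S:Upper} and the lower bounds in Section \ref{S:Lower}. Section \ref{S:Outlook} lists what remains open.

\section{Preliminaries}\label{S:Prelim}

We write $e(x):=e^{2\pi ix}$, $\tau=x+iy$, $q=e(\tau)$, $\nu:=n+\frac1{24}$, and $\widehat\lambda(s):=\int_\R\lambda(t)e(-st)\,dt$. Fix a smooth even function $\rho:\R\to[0,1]$ which is $1$ on $[-1,1]$ and $0$ outside $(-2,2)$. Fractions are reduced, and are called \emph{odd} or \emph{even} according to their denominator. Implied constants may depend on $m$, $W$, $\e$, and an arbitrarily large exponent $C$. In $G:=\SL_2(\R)$ let
\[
 \nn(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \dd(y):=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
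\]
The bottom row of $\alpha\in G$ is always denoted by $(c,d)$.

\subsection{The multiplier and its Kloosterman sums}
Let $F(\tau):=\eta(2\tau)/\eta(\tau)$ and $\Gamma:=\Gamma_0(2)$. Then $F(\gamma\tau)=\chi(\gamma)F(\tau)$ for a character $\chi$ of $\Gamma$. It is trivial on $\Gamma(48)$, since $F(24\tau)$ is modular on $\Gamma_0(1152)$ with character $(\frac2\cdot)$ \cite[Theorem 1.64]{Ono}. Let $\Sigma$ be the set of matrices $\sigma=\gamma\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$ with $\gamma\in\Gamma$, and put $\chi(\sigma):=\chi(\gamma)$. The odd fractions are the points $\sigma\infty$, and
\begin{equation}\label{E:Fodd}
 F(\sigma w)=\frac{\chi(\sigma)}{\sqrt2}\,e\!\left(-\frac w{48}\right)\prod_{r\ge1,\ 2\nmid r}\left(1-e\!\left(\frac{rw}2\right)\right).
\end{equation}
In particular
\begin{equation}\label{E:Parabolic}
 \chi(\nn(1))=e\!\left(\tfrac1{24}\right),\qquad\chi\!\left(\sigma\nn(2)\sigma^{-1}\right)=e\!\left(-\tfrac1{24}\right).
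\end{equation}

For each fraction $h/k$ choose $\sigma=\begin{psmallmatrix}h&*\\k&h^*\end{psmallmatrix}$, in $\Gamma$ if $k$ is even and in $\Sigma$ if $k$ is odd. For $\mu\in\frac1{24}+\Z$ let
\[
 \Kl_k(\mu):=1+\sup_{\mu'}\left|\sideset{}{^*}\sum_h\chi(\sigma)e\!\left(-\frac{\mu h+\mu'h^*}k\right)\right|,
\]
where $\mu'\in\frac1{24}+\Z$ for even $k$ and $\mu'\in-\frac1{48}+\frac12\Z$ for odd $k$.

\begin{lem}\label{L:Weil}
We have $\sum_{k\le x}k^{-\frac12}\Kl_k(\mu)\ll x^{1+\e}|\mu|^\e$.
\end{lem}

\begin{proof}
Up to a constant factor, we may sum over all $h,h^*$ modulo $48k$ with $hh^*\equiv1\pmod k$, with a bounded weight that depends only on $\sigma$ modulo $48$. Write $k=k_1k_2$, where $k_2$ is the largest divisor of $k$ coprime to $6$. By the Chinese Remainder Theorem, the sum factors into a sum of $O(k_1)$ terms and a classical Kloosterman sum modulo $k_2$. By Weil's bound \cite[Corollary 11.12]{IK} it is $\ll k_1k_2^{1/2+\e}\gcd(48\mu,k_2)^{1/2}$. Now sum over $k_2$, and use that $\sum k_1^{-1/2}$ converges.
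\end{proof}

\subsection{Generating functions and Eisenstein series}
Let $\mathbf g=(g_1,g_2,\dots)$, where
\[
 g_j(\tau):=\sum_{r,l\ge1}(-1)^{l-1}\frac{l^{j-1}}{r^j}q^{rl}=:\sum_{\mu\ge1}c_j(\mu)q^\mu .
\]
Expanding the logarithm of $\prod_r(1+e^{t/r}q^r)$ in $t$ gives (compare \cite{BKK2,Ma})
\[
 S_m(\tau):=\sum_{n\ge0}s_m(n)q^{n+\frac1{24}}=F(\tau)\,Y_m(\mathbf g(\tau)).
\]
We give $g_j$ the \emph{degree} $j$, so that $Y_m(\mathbf g)$ is homogeneous of degree $m$. As in \cite{BKK2}, the $g_j$ are iterated primitives of Eisenstein series. Let $\delta_j$ be $1$ for $j=1$ and $0$ otherwise. The function $G_{2j}(\tau):=-\frac{B_{2j}}{4j}+\frac{\delta_j}{8\pi y}+\sum_{r,l\ge1}l^{2j-1}q^{rl}$ has weight $2j$ on $\SL_2(\Z)$. Hence
\[
 \cG_j(\tau):=G_{2j}(\tau)-4^jG_{2j}(2\tau)=\mathfrak c_j-\frac{\delta_j}{8\pi y}+\sum_{\mu\ge1}\mu^jc_j(\mu)q^\mu,\qquad\mathfrak c_j:=\frac{(4^j-1)B_{2j}}{4j},
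\]
has weight $2j$ on $\Gamma$. For $\sigma\in\Sigma$ we have
\begin{equation}\label{E:Godd}
 (\cG_j|_{2j}\sigma)(w)=\widetilde\cG_j(w)-\frac{\delta_j}{8\pi\im w},\qquad\widetilde\cG_j(w):=\sum_{r,l\ge1}l^{2j-1}\left(e(rlw)-e\!\left(\tfrac{rlw}2\right)\right).
\end{equation}

\subsection{Automorphic functions on $G$}
Let $\hgt(\tau):=\max_{\gamma\in\SL_2(\Z)}\im(\gamma\tau)$ and $\hgt(\alpha):=\hgt(\alpha i)$. Derivatives on $G$ are taken with respect to right translation, which we denote by $\pi$. Let $\cS$ be the space of smooth $\Psi$ with $\Psi(\gamma\alpha)=\chi(\gamma)\Psi(\alpha)$ for $\gamma\in\Gamma$, for which all $L^2$-Sobolev norms $\|\Psi\|_{(p)}$ on $\Gamma\backslash G$ are finite. Let $\mathcal M$ be the algebra of smooth functions on $\Gamma\backslash G$ each of whose derivatives is bounded by a power of $\hgt$, up to a constant.

\begin{lem}\label{L:Decay}
For every $C$ there is $p$ such that $\Psi(\alpha)\ll\hgt(\alpha)^{-C}\|\Psi\|_{(p)}$ for $\Psi\in\cS$. Consequently, multiplication by an element of $\mathcal M$ is continuous on $\cS$.
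\end{lem}

\begin{proof}
Sobolev's inequality gives $\Psi(\alpha)\ll\hgt(\alpha)^{1/2}\|\Psi\|_{(2)}$. By \eqref{E:Parabolic} there is a parabolic $\gamma\in\Gamma$ with $\chi(\gamma)=e(\pm\frac1{24})$ and $\alpha^{-1}\gamma\alpha=\exp X$, where $\|X\|\ll\hgt(\alpha)^{-1}$. The $l$-th difference of $t\mapsto\Psi(\alpha\exp tX)$ at $0$ equals $(\chi(\gamma)-1)^l\Psi(\alpha)$. It is also $\ll\hgt(\alpha)^{1/2-l}\|\Psi\|_{(l+2)}$.
\end{proof}

For a Schwartz function $\lambda$ and $0<r\le1$ define
\[
 \mathcal A^\lambda_r\Psi(\alpha):=\int_\R\Psi(\alpha\,\nn(t)\dd(r))\lambda(t)\,dt .
\]

\begin{lem}\label{L:Mix}
For $\Psi\in\cS$ and every $p$ we have $\|\mathcal A_r^\lambda\Psi\|_{(p)}\ll_p r^{\frac12-\e}\|\Psi\|_{(p+1)}$, uniformly for $\lambda$ in a bounded set of Schwartz functions.
\end{lem}

\begin{proof}
Selberg's eigenvalue conjecture holds for $\Gamma(N)$ with $N\le226$ \cite[Theorem 1.1]{BLS}, and so for $\Gamma(48)$. As $\chi\ne1$, the $L^2$-closure of $\cS$ is therefore a tempered representation. By \cite{CHH} this gives
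$\langle\pi(\nn(t))\Psi,\Psi\rangle\ll(1+|t|)^{-1+\e}\|\Psi\|_{(1)}^2$. Since $\nn(t)\dd(r)=\dd(r)\nn(t/r)$, we get
\[
 \|\mathcal A^\lambda_r\Psi\|_{(0)}^2\ll\|\Psi\|_{(1)}^2\iint|\lambda(t)\lambda(t')|\left(1+\frac{|t-t'|}r\right)^{-1+\e}dt\,dt'\ll r^{1-\e}\|\Psi\|_{(1)}^2 .
\]
Let $X_+,X_0,X_-$ be the upper triangular, diagonal, and lower triangular generators of the Lie algebra. Moving a derivative past $\pi(\nn(t))$ turns it into a combination of these, with coefficients polynomial in $t$. Here $X_+$ acts as $\frac{\partial}{\partial t}$, and we integrate it by parts. Moreover $X_0\pi(\dd(r))=\pi(\dd(r))X_0$ and $X_-\pi(\dd(r))=r\pi(\dd(r))X_-$. The claim follows by induction on $p$.
\end{proof}

The computer-assisted result of \cite{BLS} affects only the rate in Theorem \ref{T:Exact} (1). Selberg's bound $\frac3{16}$ would give the exponent $\frac12-\e$ there in place of $1-\e$.

\subsection{Exponential sums and integrals}
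Let $f$ be real on an interval $\Delta$, with $f'$ monotone. We use the following standard estimates \cite[Chapters 2 and 3]{GK}. If $|f'|\ge\delta$, then $\int_\Delta e(f)\ll\delta^{-1}$. If $f'$ has distance at least $\delta$ from $\Z$, then $\sum_{t\in\Delta\cap\Z}e(f(t))\ll\delta^{-1}$. If $|f''|\asymp\delta$, then the integral is $\ll\delta^{-1/2}$ and the sum is $\ll(|\Delta|+1)\delta^{1/2}+\delta^{-1/2}$.

The next lemma gives square-root cancellation for amplitudes with no smoothness in their periodic variable. Its proof is a dyadic argument of Rademacher--Menshov type.

\begin{lem}\label{L:Osc}
Let $A,\nu'>0$, $M:=\nu'/A^2$, and let $\Delta_0$ be an interval in $\{A/3\le|w|\le A\}$. Let $\Xi$ be continuous on $\R\times\Delta_0$ with $\Xi(w+1,s)=e(\frac1{24})\Xi(w,s)$. Suppose that for each $w$, the function $\Xi(w,\cdot)$ has supremum and total variation at most $1$.
\begin{enumerate}
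\item If $A\ge1$, then $\int_{\Delta_0}\Xi(w,w)e(\nu'/w)\,dw\ll\sqrt A\,\log(2+M)$.
\item Suppose that $\Xi(w,\cdot)$ has Lipschitz constant at most $D/A$. Let $w_1,\dots,w_b\in\R$, $|\epsilon_1|,\dots,|\epsilon_b|\le1$, and $K\ge1$ satisfy $|\sum_a\epsilon_ae(\mu w_a)|\le K$ for all $\mu\in\frac1{24}+\Z$. Then
\[
 \int_{\Delta_0}\sum_{a=1}^b\epsilon_a\,\Xi(w+w_a,w)\,e\!\left(\frac{\nu'}w\right)dw\ll K\sqrt A\,\log\!\left(2+bD\sqrt A\right).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For an interval $\Delta\subset\Delta_0$ put $H_\Delta(x):=\sum_{t\in\Z,\,x+t\in\Delta}e(\frac t{24}+\frac{\nu'}{x+t})$. If $f(w+1)=e(\frac1{24})f(w)$, then $\int_\Delta f(w)e(\nu'/w)\,dw=\int_0^1fH_\Delta$. Let $\Pi_l$ be the partition of $\Delta_0$ into $2^l$ intervals of equal length $\ell$. We claim that, with norms in $L^2[0,1]$,
\begin{equation}\label{E:Bessel}
 \sum_{\Delta\in\Pi_l}\|H_\Delta\|^2\ll A .
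\end{equation}
This is clear if $\ell\le1$. Otherwise we use Parseval's identity
\[
 \|H_\Delta\|^2=\sum_{\mu\in\frac1{24}+\Z}\left|\int_\Delta e\!\left(\mu w+\frac{\nu'}w\right)dw\right|^2 .
\]
For $\mu\notin[M/2,18M]$ the integral is $\ll|\mu|^{-1}$, so these $\mu$ contribute $O(2^l)=O(A)$. There are $O(M)$ other $\mu$, because $|\mu|\ge\frac1{24}$. The second derivative of the phase has size $\delta:=M/A$. Ordering the intervals by their distance from the point where the first derivative is smallest, we see that each such $\mu$ contributes
$\ll\delta^{-1}+\sum_{j\ge1}\min(\ell,(j\delta\ell)^{-1})^2\ll\delta^{-1}$. This proves \eqref{E:Bessel}.

Let $\Xi_l(w,s):=\Xi(w,s_\Delta)$, where $s_\Delta$ is the left endpoint of the interval $\Delta\in\Pi_l$ containing $s$, and let $\Xi_{-1}:=0$. For $s\in\Delta\in\Pi_l$, the difference $\Xi_l-\Xi_{l-1}$ is a function $f_\Delta(w)$, and the bound on the variation gives $\sum_\Delta|f_\Delta(w)|^2\le1$. By Cauchy--Schwarz and \eqref{E:Bessel}, $\Xi_l-\Xi_{l-1}$ contributes $O(\sqrt A)$ to (1). It contributes $O(K\sqrt A)$ to (2), since the operator $f\mapsto\sum_a\epsilon_af(\cdot+w_a)$ has norm at most $K$.

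It remains to bound the contribution of $\Xi-\Xi_L$ for a suitable $L$. In (2) it is at most $bDA2^{-L}$, and we take $2^L\asymp1+bD\sqrt A$. In (1) we take $L$ minimal with $2^L\ge1+M$. By partial summation in $t$, the contribution is $\ll\sup|H_\Delta(x)|$, taken over all $x$ and all $\Delta$ with $|\Delta|\le A/(1+M)$. This supremum is $O(1)$ if $9M\le\frac1{48}$, by the first derivative estimate, and it is trivially $O(1)$ if $M\ge A$. In the remaining range the second derivative estimate gives $O(\sqrt{A/M})=O(\sqrt A)$.
\end{proof}

\section{Principal parts}\label{S:PP}

\subsection{Odd denominators}
For $\alpha\in G$ and $w=\alpha i$ define $f_0(\alpha):=2^{-1/2}e(-w/48)$ and
\[
 R_j(\alpha):=\frac{(2\pi i)^j}{(j-1)!}\int_{i\infty}^w(w-w')^{j-1}\big(1+c(d+ic)(w-w')\big)^{j-1}\widetilde\cG_j(w')\,dw' .
\]
Thus $R_j$ is a polynomial in $c(d+ic)$ whose coefficients are power series in $e(w/2)$ without constant term.

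\begin{lem}\label{L:Odd}
Let $\sigma=\begin{psmallmatrix}h&*\\k&h^*\end{psmallmatrix}\in\Sigma$ with $k>0$, let $\tau=\frac{h+iz}k$, and put $\alpha:=\sigma^{-1}\nn(x)\dd(y)$. Then
\[
 g_j(\tau)=\Lambda_j(z)+R_j(\alpha),\qquad\chi(\sigma)f_0(\alpha)=\frac{\xi(h/k)}{\sqrt2}e^{\frac\pi{24kz}},
\]
where
\begin{equation}\label{E:xi}
 \xi\!\left(\frac hk\right):=\frac{\omega_{h,k}}{\omega_{2h,k}}\,e\!\left(\frac h{24k}\right)=\chi(\sigma)\,e\!\left(\frac{h^*}{48k}\right).
\end{equation}
\end{lem}

\begin{proof}
We have $w=\alpha i=\frac1k(-h^*+\frac iz)$, and $h^*$ is even. With $\log P(q):=\sum_{r,l\ge1}q^{rl}/r$, Dedekind's formula \cite[Chapter 3]{Ap} reads
\[
 \log P(q)=\pi is(h,k)+\frac{\Log z}2+\frac\pi{12k}\left(\frac1z-z\right)+\log P(e(w)).
\]
It also applies to $(q^2,2h,2z,w/2)$ in place of $(q,h,z,w)$. Since $g_1=\log P(q)-2\log P(q^2)$, this proves the case $j=1$. Since $F=q^{1/24}P(q)/P(q^2)$, comparison with \eqref{E:Fodd} gives the claims on $f_0$ and $\xi$.

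Let $j\ge2$. By \eqref{E:Godd}, the substitution $\tau'=\sigma w'$ gives
\[
 R_j(\alpha)=\frac{(2\pi i)^j}{(j-1)!}\int_{h/k}^\tau(\tau-\tau')^{j-1}\cG_j(\tau')\,d\tau'.
\]
So $g_j-R_j$ has constant $j$-th derivative, and is a polynomial of degree $j$ in $z$. As $z\to0^+$, $R_j$ is exponentially small. Hence the coefficient of $z^r$ is the residue at $s=-r$ of the Mellin transform of $g_j$ in $z$. This transform is $\Gamma(s)(2\pi/k)^{-s}L_j(s)$.
\end{proof}

The \emph{principal part} of $S_m$ at the odd fraction $h/k$ is
\[
 \mathcal P_{h/k}(\tau):=2^{-\frac12}\,\xi(h/k)\,e^{\frac\pi{24kz}}\,Y_m(\Lambda(z)).
\]
Let $\mathcal V$ be the span of the functions $\zz^r\Log^\ell\zz$ with $0\le r,\ell\le m$. For $c>0$, $\beta\ge0$, and $Q\in\mathcal V$ put
\[
 \cT_{c,\beta}(Q):=i\int e^{\varphi(\zz)/c}Q(\zz)\,d\zz,\qquad\varphi(\zz):=\frac\pi{24\zz}+2\pi\beta\zz,
\]
where the integral runs clockwise from $0$ to $0$ along the circle $\re(1/\zz)=1$. Given $N>0$, let $c=k/N$, $\beta=\nu/N^2$, $\zz=Nz$, and $Q_{h,k}(\zz):=Y_m(\Lambda(\zz/N))\in\mathcal V$. Then
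\begin{align}
 \mathcal P_{h/k}(\tau)e(-\nu\tau)&=2^{-\frac12}\xi(h/k)\,e(-\nu h/k)\,e^{\varphi(\zz)/c}Q_{h,k}(\zz),\label{E:Pscaled}\\
 T_{m,k}(n)&=\frac1{\sqrt2\,kN}\sideset{}{^*}\sum_h\xi(h/k)\,e(-\nu h/k)\,\cT_{c,\beta}(Q_{h,k}).\label{E:Tscaled}
\end{align}
Indeed, substituting $\zz\mapsto1/\zz$ and using Hankel's integral gives
$\cT_{c,\beta}(\zz^s)=2\pi(48\beta)^{-(s+1)/2}I_{s+1}(X_k)$, and we differentiate in $s$.

\subsection{Even denominators}
Let $N\ge1$ and $y=N^{-2}$. For an even fraction $r=a/b$ put
\[
 Z_r:=\frac i{b^2(\tau-r)}\quad\text{if this has modulus at least }4,\qquad Z_r:=0\quad\text{otherwise}.
\]
Only $O(\log2N)$ fractions satisfy $b^2|\tau-r|\le1$, since they have $b\le N$ and each dyadic range of $b$ contains $O(1)$ of them. Let $\kappa=(\kappa_1,\kappa_2,\dots)$ with $\kappa_j:=(j-1)!\,(2/\pi)^j\sum_{l\ge1,\,2\nmid l}l^{-2j}$. Then
\[
 \exp\bigg(-\sum_{j\ge1}\kappa_j\frac{t^j}{j!}\bigg)=\prod_{l\ge1,\,2\nmid l}\left(1-\frac{2t}{\pi l^2}\right)=\cos\sqrt{\frac{\pi t}2},
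\]
and therefore
\begin{equation}\label{E:Cm}
 C_m:=Y_m(-\kappa)=\left(-\frac\pi2\right)^m\frac{m!}{(2m)!}\ne0 .
\end{equation}
The following is an analogue of the expression of Dedekind sums through partial quotients \cite{Hi}.

\begin{lem}\label{L:Even}
We have $g_j(\tau)=-\kappa_j\sum_rZ_r^j+O(\log2N)$.
\end{lem}

\begin{proof}
Termwise integration gives
\[
 g_j(\tau)=\frac{(2\pi)^j}{(j-1)!}\int_y^1(v-y)^{j-1}\cG_j(x+iv)\,dv+O(\log2N).
\]
Let $\hgt_r(v):=v/(b|x+iv-r|)^2$. For $v\le1$, the expansions of $\cG_j$ at the two cusps show that
\[
 \cG_j(x+iv)=\mathfrak c_j\sum_{r\text{ even},\ \hgt_r(v)\ge2}\big(b(x+iv-r)\big)^{-2j}+O(v^{-j}).
\]
With $Z:=i/(b^2(\tau-r))$, the maximum of $\hgt_r$ on $[y,\infty)$ lies between $|Z|/2$ and $|Z|$. So $O(\log2N)$ fractions occur, and they include all $r$ with $Z_r\neq0$. For each of them we extend the integral to $[y,\infty)$, with an error $\ll\int_{\hgt_r(v)\le2}\hgt_r(v)^j\frac{dv}v\ll1$. The extended integral is
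\[
 \int_y^\infty(v-y)^{j-1}\big(b(x+iv-r)\big)^{-2j}dv=(-1)^j\frac{(j-1)!^2}{(2j-1)!}Z^j .
\]
Euler's formula for $B_{2j}$ turns the resulting constant into $-\kappa_j$.
\end{proof}

\begin{lem}\label{L:Mean}
Let $U$ be a monomial in the $g_j$ of degree $l$, and let $U(-\kappa)$ be its value at $\mathbf g=-\kappa$. Then
\[
 \int_0^1\frac{|U(\tau)|}{\hgt(\tau)^{l}}\,dx\ll N^{\max(l-1,0)+\e}.
\]
If $l\ge2$, then
\[
 \int_0^1\Big|U(\tau)-U(-\kappa)\sum_rZ_r^l\Big|\frac{dx}{\hgt(\tau)^{l}}\ll N^{l-2+\e}.
\]
\end{lem}

\begin{proof}
Let $A_1\ge A_2$ be the two largest entries in the list consisting of $1$, $1$, and the $|Z_r|$. By Lemma \ref{L:Even}, $U\ll N^\e A_1^l$, and the difference in the second claim is $\ll N^\e A_1^{l-1}A_2$. Since $\hgt(\tau)\ge yb^2|Z_r|^2$, we have $A_1\ll N\hgt(\tau)^{1/2}$. So it suffices to show that $\int_0^1A_1A_2\,dx\ll N^\e$.

We have $\int_\R|Z_r|\,dx\ll b^{-2}\log2N$, whence $\int_0^1\sum_r|Z_r|\,dx\ll N^\e$. Now suppose that $Z_rZ_{r'}\ne0$, where $r'=a'/b'\ne r$ and $b\le b'$, and put $t:=ab'-a'b$. Then $0<|t|\le N$ and $|x-r'|\le|r-r'|/4$, so $Z_r\ll b'/(b|t|)$. Hence $\int_\R|Z_rZ_{r'}|\,dx\ll\log(2N)/(bb'|t|)$. Up to integer translation, at most $\gcd(b,b')$ pairs $(r,r')$ belong to a given triple $(b,b',t)$. Summing over $b,b',|t|\le N$ finishes the proof.
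\end{proof}

\subsection{The size of the terms}
For even $b>0$, $t\ne0$, and odd $k$, let
\[
 \vartheta_{b,t}(k):=\sum\xi(h/k)\,e(-\nu h/k),
\]
summed over the pairs of reduced fractions $a/b$, $h/k$ with $0\le a<b$ and $hb-ak=t$. There are at most $\gcd(b,t)$ such pairs.

\begin{lem}\label{L:Terms}
If $m\ge1$ and $\nu\le4k^2$, then $T_{m,k}(n)\ll k^{m-2+\e}$. If $m\ge2$ and $n$ is fixed, then as $k\to\infty$
\[
 k^{2-m}T_{m,k}(n)=\frac{\pi^2i^mC_m}{12\sqrt2}\sum_{b,t}\frac{\vartheta_{b,t}(k)}{(bt)^m}+o(1).
\]
\end{lem}

\begin{proof}
Use \eqref{E:Tscaled} with $N=k$. As $\mathcal V$ is finite-dimensional, $\cT_{1,\beta}(Q)\ll\max_{|d|\le1}|Q(1-id)|$ for $0\le\beta\le4$. The points $\zz=1-id$ correspond to $\tau=\frac hk+\frac{d+i}{k^2}$, where $R_j\ll1$. So there $\Lambda_j=-\kappa_j\sum_rZ_r^j+O(\log2k)$. If $Z_{a/b}\ne0$ and $t=hb-ak$, then $b\le k/2$, hence $|Z_{a/b}|\asymp k/(b|t|)$ and $b|t|\ll k$. Thus
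\begin{equation}\label{E:Qsum}
 \sideset{}{^*}\sum_h|\cT_{1,\beta}(Q_{h,k})|\ll k^\e\Bigg(k+k^m\sum_{b|t|\ll k}\frac{\gcd(b,t)}{(b|t|)^m}\Bigg)\ll k^{m+2\e},
\end{equation}
which gives the first claim.

Let $m\ge2$ and $B:=k^{1/10}$. We have $\sum_{b|t|>B}\gcd(b,t)(b|t|)^{-m}\ll B^{-1/2}$. So the $h$ that admit no pair $(b,t)$ with $b|t|\le B$ contribute $o(k^m)$ to \eqref{E:Qsum}. Suppose that $h$ admits such a pair. Any other pair $(b',t')$ for $h$ satisfies $k\le|t|b'+|t'|b\le2Bb'|t'|$, so the corresponding $Z_{r'}$ is $O(B)$. Therefore $Q_{h,k}=C_m(\frac{ik}{bt})^m(1+O(k^{-1/2}))$ at the points above. It remains to note that $\cT_{1,\beta}(1)\to\pi^2/12$ as $\beta\to0$.
\end{proof}

\section{The Circle Method}\label{S:CM}

From now on $N\ge1$, $y=N^{-2}$, and $\beta=\nu y\le4$.

\subsection{The set-up}
In place of Farey arcs we use smooth cut-offs, chosen so that each principal part integrates exactly to the desired term.

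\begin{lem}\label{L:Cutoff}
Let $W$ be as in Theorem \ref{T:Exact}. There is a smooth even function $\psi=\psi_W$ on $\R^2$, depending on $\beta\in[0,4]$, such that
\begin{equation}\label{E:Cutoff}
 \int_\R\psi(c,t)\,e^{\varphi(c-it)/c}Q(c-it)\,dt=W(c)\,\cT_{c,\beta}(Q)\qquad(c>0,\ Q\in\mathcal V).
\end{equation}
It equals $1$ on $[-1,1]^2$, it vanishes unless $|t|\le3$ and $|c|\in[0,2]\cup\operatorname{supp}W$, and its derivatives in $c,t,\beta$ are bounded. If instead $W\in C_c^\infty((0,\infty))$, then \eqref{E:Cutoff} holds with a smooth even $\psi_W$ with bounded derivatives, which vanishes unless $|t|\le3$ and $|c|\in\operatorname{supp}W$.
\end{lem}

\begin{proof}
For $0<c\le2$ let
\[
 \mathcal D_c(Q):=\cT_{c,\beta}(Q)-\int_\R\rho(t)\,e^{\varphi(c-it)/c}Q(c-it)\,dt .
\]
We claim that $\mathcal D_c(Q)$ and its derivatives in $c$ and $\beta$ are $O(c^C)$. Deform the circle in $\cT_{c,\beta}$ to the polygon through $0$, $-3+3i$, $c+3i$, $c-3i$, $-3-3i$, $0$. This is allowed because $\re(1/\zz)\le1$ between the two paths near $0$. Then $\mathcal D_c(Q)$ is the integral over the polygon with an extra factor $1-\rho(\im\zz)$ on the vertical side. We have
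\[
 \big|e^{\varphi(\zz)/c}\big|=\exp\left(\frac{\re\zz}c\left(\frac\pi{24|\zz|^2}+2\pi\beta\right)\right).
\]
On the support of the integrand this is bounded, and it decays exponentially in $1/|\zz|$ at $0$. Moreover $|\varphi'|\gg1$ there, since $\varphi'$ has only real zeros. Each integration by parts thus gains a factor $c$, and the boundary terms at the corners cancel. Differentiation in $c$ or $\beta$ leads to integrals of the same shape, with extra powers of $1/c$ and $\zz^{\pm1}$. This proves the claim.

Put $\mathcal L_c:=\rho(c)\mathcal D_c+(W(c)-\rho(c))\cT_{c,\beta}$. Fix a basis $(Q_i)$ of $\mathcal V$ and a nonzero $\lambda\ge0$ in $C_c^\infty((2,3))$. The Gram matrix of the functions $Q_i(c-it)$ with respect to $\lambda(t)\,dt$ is invertible and smooth for $c\ge0$. So there are smooth functions $Q_i^*(c,t)$, supported in $2<t<3$, such that $\int Q_i^*(c,t)Q_j(c-it)\,dt$ is $1$ for $i=j$ and $0$ otherwise. For $c>0$ set
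\[
 \psi(c,t):=\rho(c)\rho(t)+e^{-\varphi(c-it)/c}\sum_i\mathcal L_c(Q_i)\,Q_i^*(c,t).
\]
Then \eqref{E:Cutoff} holds. The second summand vanishes to infinite order at $c=0$, so $\psi(-c,-t):=\psi(c,t)$ extends $\psi$ smoothly. For the last statement, omit $\rho(c)\rho(t)$ and take $\mathcal L_c:=W(c)\cT_{c,\beta}$.
\end{proof}

For the sharp cut-off $W=\mathbf 1_{[0,1]}$ we assume that $N\in\N$ and put
\[
 \Theta(c):=\min\big(1,\max(0,N(|c|-1))\big),\qquad\rho_1(c):=\rho(c)-\rho(2c),\qquad\psi:=\psi_\rho-\Theta(c)\psi_{\rho_1}.
\]
Then \eqref{E:Cutoff} holds at all the points $c=k/N$.

Let $f$ be an even function on $G$ with $f(\nn(2)\alpha)=e(-\frac1{24})f(\alpha)$, on whose support $(c,d)$ is bounded. Its Poincar\'e series is
\[
 \mathrm P[f](\alpha):=\sum_{\sigma\in\Sigma/\langle\pm\nn(2)\rangle}\chi(\sigma)f(\sigma^{-1}\alpha).
\]
The bottom rows of the $\sigma^{-1}\alpha$ are primitive vectors of the lattice $\Z^2\alpha$. Hence $O(1)$ terms are nonzero, and if $\hgt(\alpha)$ is large, only the shortest vector can contribute.

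We call $\Psi$ \emph{admissible} if $\Psi=\Psi'+\mathrm P[\Theta(c)f]$, where $\Psi'\in\cS$ and $f$ is as above, is smooth with bounded derivatives, and vanishes for $|c|\le\frac12$. The second summand then vanishes for large $\hgt$. Implied constants may depend on the support of $f$ and on bounds for finitely many derivatives of $f$ and Sobolev norms of $\Psi'$. For a periodic function $U$ let
\[
 \cJ_y(\Psi,U):=\int_0^1\Psi(\nn(x)\dd(y))\,U(\tau)\,e(-\nu\tau)\,dx .
\]

\begin{prop}\label{P:Identity}
Let $W$ be as in Theorem \ref{T:Exact}, or let $W=\mathbf 1_{[0,1]}$ and $N\in\N$. Then
\[
 s_m(n)-\sum_{2\nmid k}W\!\left(\frac kN\right)T_{m,k}(n)=\int_0^1\mathcal R_\beta(x)\,e(-\nu\tau)\,dx,
\]
where
\begin{align*}
 \mathcal R_\beta(x):={}&S_m(\tau)-\sum_{h/k\text{ odd}}\psi\!\left(\frac kN,N(kx-h)\right)\mathcal P_{h/k}(\tau)\\
 ={}&\sum_{l=0}^m\binom ml\Psi_l(\nn(x)\dd(y))\,Y_{m-l}(\mathbf g(\tau)).
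\end{align*}
The functions $\Psi_l$ and $\frac{\partial}{\partial\beta}\Psi_l$ are admissible, uniformly in $N$ and $\beta$. For smooth $W$ they lie in a bounded subset of $\cS$.
\end{prop}

\begin{proof}
We have $s_m(n)=\int_0^1S_m(\tau)e(-\nu\tau)\,dx$. Unfold the sum over $h$ and substitute $t=N(kx-h)$, so that $\zz=c-it$. The first identity then follows from \eqref{E:Pscaled}, \eqref{E:Tscaled}, and \eqref{E:Cutoff}.

The bottom row of $\sigma^{-1}\nn(x)\dd(y)$ is $-(k/N,N(kx-h))$. With $\mathbf R=(R_1,R_2,\dots)$, Lemma \ref{L:Odd} gives $Y_m(\Lambda)=\sum_l\binom mlY_l(-\mathbf R)Y_{m-l}(\mathbf g)$. So the second identity holds with
\[
 \Psi_0(\alpha):=F(\alpha i)-\mathrm P[\psi f_0](\alpha),\qquad\Psi_l:=-\mathrm P[\psi f_0Y_l(-\mathbf R)]\quad(l\ge1),
\]
where $\psi=\psi(c,d)$. Let $W$ be smooth. High in an even cusp, the Poincar\'e series vanish and $F$ decays exponentially. High in an odd cusp they have one term, in which $\psi=1$. By \eqref{E:Fodd} and the shape of $R_j$, each $\Psi_l$ then decays exponentially, together with its derivatives. Thus $\Psi_l\in\cS$. For the sharp cut-off, $\Theta\psi_{\rho_1}$ produces the second summand of an admissible function. The same arguments apply to $\frac{\partial}{\partial\beta}\Psi_l$.
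\end{proof}

\subsection{Changing the height}
The next result moves the line of integration from $y$ up to $y_0$ and gains a factor $(y/y_0)^{1/2-\e}$. It is the reason that the smoothed series converges.

\begin{prop}\label{P:Height}
Let $y_0/y\ge1$ be a power of $2$ and $\nu y_0\le4$. For $\Psi\in\cS$ and a monomial $U$ in the $g_j$, we have
\[
 \cJ_y(\Psi,U)=\sum_{U'\mid U}\cJ_{y_0}(\Psi_{U'},U'),
\]
summed over the monomials dividing $U$. Here $\Psi_{U'}\in\cS$, and for every $p$ there is $p'$ with
$\|\Psi_{U'}\|_{(p)}\ll_p(y/y_0)^{\frac12-\e}\|\Psi\|_{(p')}$.
\end{prop}

\begin{proof}
Let $g_j^{[v]}(\tau):=\sum_\mu c_j(\mu)\rho(\mu v)q^\mu$, and let $U^{[v]}$ be the corresponding monomial. We need two facts.

First, for $\theta\in\{1,2\}$ there is $\phi\in\mathcal M$, independent of $v$, such that
\begin{equation}\label{E:High}
 g_j(x+iv)-g_j^{[\theta v]}(x+iv)=\phi(\nn(x)\dd(v)).
\end{equation}
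Indeed, $\Phi_j(\alpha):=(d+ic)^{-2j}\cG_j(\alpha i)$ lies in $\mathcal M$, and $\Phi_j(\nn(x)\dd(v))=v^j\cG_j(x+iv)$. Define a Schwartz function $\lambda$ by $\widehat\lambda(-s)=(2/s)^j(1-\rho(\theta s))e^{-\pi s}$ for $s>0$ and $\widehat\lambda(-s)=0$ for $s\le0$. Comparing Fourier coefficients shows that $\phi:=\mathcal A^\lambda_{1/2}\Phi_j$ satisfies \eqref{E:High}. It lies in $\mathcal M$ because $\hgt(\alpha\nn(t))\ll(1+t^2)\hgt(\alpha)$ and $\operatorname{Ad}\nn(t)$ is polynomial in $t$.

Second, let $y\le v\le y_0$, and let $V$ be a polynomial in $q$ of degree $O(1/v)$. Then
\begin{equation}\label{E:Low}
 \cJ_y(\Psi,V)=\cJ_v\big(\mathcal A^\lambda_{y/v}\Psi,V\big),
\end{equation}
with $\lambda$ in a bounded set of Schwartz functions. Indeed, the frequencies $\mu$ of $V(\tau)e(-\nu\tau)$ satisfy $|\mu v|\le C_0$ for a constant $C_0$, and
$\mathcal A^\lambda_{y/v}\Psi(\nn(x)\dd(v))=\int\Psi(\nn(x+vt)\dd(y))\lambda(t)\,dt$. So \eqref{E:Low} holds, one frequency at a time, if $\widehat\lambda(s)=\rho(s/C_0)e^{2\pi s(1-y/v)}$.

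Now write
\[
 U=\big(U-U^{[y]}\big)+\sum_{v=y,2y,\dots,y_0/2}\big(U^{[v]}-U^{[2v]}\big)+U^{[y_0]}.
\]
Leave the first term at height $y$. Use \eqref{E:Low} to move the term indexed by $v$ to height $v$, and the last term to height $y_0$. Then use \eqref{E:High} to express the truncated functions through the $g_j$. The monomial $U$ itself cancels in every difference. By Lemmas \ref{L:Decay} and \ref{L:Mix} we obtain
\[
 \cJ_y(\Psi,U)=\cJ_{y_0}\big(\mathcal A^\lambda_{y/y_0}\Psi,U\big)+\sum_{v=y,2y,\dots,y_0}\ \sum_{U'\mid U,\ U'\ne U}\cJ_v(\Psi_{v,U'},U'),
\]
with $\|\Psi_{v,U'}\|_{(p)}\ll(y/v)^{1/2-\e}\|\Psi\|_{(p')}$. There are $O(\log(2y_0/y))$ values of $v$, so the claim follows by induction on the number of factors of $U$.
\end{proof}

\subsection{Integrals near rational points}
For $\sigma=\begin{psmallmatrix}h&*\\k&h^*\end{psmallmatrix}\in\SL_2(\Z)$ with $k>0$, and $w=-1/(k^2u)$, we have
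\begin{equation}\label{E:Bruhat}
 \sigma^{-1}\nn\!\left(\frac hk+u\right)\dd(y)=\nn\!\left(-\frac{h^*}k\right)\begin{pmatrix}0&N/k\\-k/N&-kNu\end{pmatrix}=\nn\!\left(w-\frac{h^*}k\right)p_k(w),
\end{equation}
where $p_k(s):=\begin{psmallmatrix}ks/N&0\\-k/N&N/(ks)\end{psmallmatrix}$.

\begin{lem}\label{L:Local}
Let $\Psi$ be admissible, $b$ even, $u_0\ge y$, and $A:=1/(b^2u_0)$. Let $\phi$ be a function on an interval in $\{u_0\le|u|\le3u_0\}$ with $|\phi|+u_0|\phi'|\le1$. For $\gcd(a,b)=1$ put
\[
 \mathcal I_a:=\int\Psi\!\left(\nn\!\left(\frac ab+u\right)\dd(y)\right)\phi(u)\,e\!\left(-\nu\left(\frac ab+u\right)\right)du .
\]
\begin{enumerate}
\item If $A\ge1$, then $\mathcal I_a\ll u_0A^{-\frac12}\log\big(2+\frac N{bA}\big)\big(1+\frac{bA}N\big)^{-C}$.
\item We have $\sum_{a\bmod b}\mathcal I_a\ll u_0A^{-\frac12}\Kl_b(\nu)\log(bN)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma=\begin{psmallmatrix}a&*\\b&a^*\end{psmallmatrix}\in\Gamma$ and $\Xi(w,s):=\Psi(\nn(w)p_b(s))\,\phi(-\frac1{b^2s})\,(A/s)^2$. By \eqref{E:Bruhat},
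\[
 \mathcal I_a=\frac{u_0}A\,\chi(\gamma)\,e\!\left(-\frac{\nu a}b\right)\int\Xi\!\left(w-\frac{a^*}b,w\right)e\!\left(\frac\nu{b^2w}\right)dw,
\]
over an interval in $\{A/3\le|w|\le A\}$. We have $p_b(s)^{-1}p_b'(s)=\begin{psmallmatrix}1/s&0\\b^2/N^2&-1/s\end{psmallmatrix}\ll1/A$, because $b^2A\le N^2$. So the curve $s\mapsto\nn(w)p_b(s)$ has bounded length, and $\hgt\gg(bA/N)^2$ along it. Only $O(1)$ terms of $\mathrm P[\Theta f]$ are nonzero on the curve. In each of them $c$ is an affine function of $s$, so $\Theta(c)$ has variation at most $2$.

By Lemma \ref{L:Decay}, the supremum and variation of $\Xi(w,\cdot)$ are therefore $\ll(1+bA/N)^{-C}$. Its Lipschitz constant is $\ll N/A$. Now apply Lemma \ref{L:Osc} with $\nu'=\nu/b^2$, noting that $M\le4(N/(bA))^2$.
\end{proof}

\begin{lem}\label{L:Fourier}
For admissible $\Psi$ and $\mu\in\frac1{24}+\Z$ we have
\[
 \int_0^1\Psi(\nn(x)\dd(y))\,e(-\mu x)\,dx\ll N^{-\frac12+\e}|\mu|^\e .
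\]
\end{lem}

\begin{proof}
We may assume that $N$ is large. The sum of $\rho((c^2+d^2)/2)$ over the primitive vectors $\pm(c,d)$ of $\Z^2\alpha$ is at least $1$ and has bounded derivatives. Dividing by it gives a partition of unity, which we apply to $\Psi'$. Thus $\Psi(\alpha)=\sum_\sigma\chi(\sigma)f(\sigma^{-1}\alpha)$, summed over all cusps $\sigma\infty$, with one function $f$ for $\sigma\in\Gamma$ and one for $\sigma\in\Sigma$. On their supports $(c,d)$ is bounded.

Left translation by $\nn(t)$ fixes $(c,d)$, and $\nn(t)\alpha=\alpha\exp(tX)$ with $\|X\|\ll c^2+d^2$. Hence $t\mapsto f(\nn(t)\alpha)$ has bounded derivatives, and the absolute values of its Fourier coefficients have bounded sum. Now unfold the integral and use \eqref{E:Bruhat}. Only $1\le k\ll N$ and $u\ll1/(kN)$ contribute, and the sum over $h$ is $\ll\Kl_k(\mu)$. So the integral is $\ll\sum_{k\ll N}\Kl_k(\mu)/(kN)$, and Lemma \ref{L:Weil} applies.
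\end{proof}

\section{Proof of the exact formulas and the upper bounds}\label{S:Upper}

\subsection{The main estimate}

\begin{prop}\label{P:Main}
Let $\Psi$ be admissible and let $U$ be a monomial of degree at most $m$. Then
\[
 \cJ_y(\Psi,U)\ll\begin{cases}N^{m-\frac32}&\text{if }m\ge2,\\N^{-\frac16+\e}&\text{if }m=1.\end{cases}
\]
\end{prop}

\begin{proof}
Let $m\ge2$. Since $\Psi\ll\hgt^{-C}$, Lemma \ref{L:Mean} reduces the claim to the same bound for
\[
 \sum_{b\le N,\ 2\mid b}\ \sum_{\substack{a\bmod b\\\gcd(a,b)=1}}\left|\int_\R\Psi(\nn(x)\dd(y))\,Z_{a/b}^m\,e(-\nu x)\,dx\right| .
\]
For $|x-a/b|\le y$ we have $|Z_{a/b}|\le2\hgt(\tau)$, so these ranges contribute $O(1)$ in total. Split the rest into dyadic blocks $|x-a/b|\asymp u_0$. On the support of $Z_{a/b}$ in such a block, $A\ge1$ and $A^{-m}Z_{a/b}^m$ satisfies the hypothesis on $\phi$ in Lemma \ref{L:Local}, up to a constant. By part (1) of that lemma, the blocks for one fraction contribute
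\[
 \ll\frac1{b^2}\sum_{A\text{ dyadic}}A^{m-\frac32}\log\left(2+\frac N{bA}\right)\left(1+\frac{bA}N\right)^{-m}\ll\frac1{b^2}\left(\frac Nb\right)^{m-\frac32}.
\]
As $\sum_bb^{1/2-m}$ converges, the claim follows.

Let $m=1$. The case $U=1$ is Lemma \ref{L:Fourier}, so let $U=g_1$. We have $c_1(\mu)=\sum_{r\mid\mu}\frac1r-2\sum_{2r\mid\mu}\frac1r$. Detecting the divisibility conditions with additive characters gives the Ramanujan expansion
\[
 c_1(\mu)=-\frac{\pi^2}2\sum_{2\mid b}\frac1{b^2}\sum_{\substack{a\bmod b\\\gcd(a,b)=1}}e\!\left(-\frac{a\mu}b\right).
\]
The inner sum has modulus at most $\gcd(b,\mu)$. Let $B:=N^{1/3}$. Split $g_1=g^\flat+g^\sharp$ by inserting the factors $\rho(\frac\mu{bB})$ and $1-\rho(\frac\mu{bB})$. The $\mu$-th coefficient of $g^\flat$ is $\ll\sum_{b\ge\mu/(2B)}\gcd(b,\mu)b^{-2}\ll B\mu^{-1+\e}$. So Lemma \ref{L:Fourier} gives
\[
 \cJ_y(\Psi,g^\flat)\ll BN^{-\frac12+\e}.
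\]
By Poisson summation,
\[
 g^\sharp(\tau)=-\frac{\pi^2}2\sum_{a/b\text{ even}}\frac{\phi_b(x-a/b)}{b^2},\qquad\phi_b(u):=\int_0^\infty\left(1-\rho\!\left(\frac s{bB}\right)\right)e(s(u+iy))\,ds .
\]
Integration by parts shows that
\[
 |\phi_b(u)|+|u+iy|\,|\phi_b'(u)|\ll|u+iy|^{-1}(1+bB|u+iy|)^{-2}.
\]
Unfold, and apply Lemma \ref{L:Local} (2) to dyadic blocks with $u_0\ge y$. The interval $|u|\le y$ is also such a block: replace $u$ by $u+2y$, and $\Psi$ by the admissible function $\alpha\mapsto\Psi(\alpha\nn(-2))$. Since $A^{-1/2}=b\sqrt{u_0}$, Lemma \ref{L:Weil} gives
\begin{align*}
 \cJ_y(\Psi,g^\sharp)&\ll\sum_b\frac{\Kl_b(\nu)\log(bN)}b\sum_{u_0\ge y\text{ dyadic}}\frac{\sqrt{u_0}}{(1+bBu_0)^2}\\
 &\ll B^{-\frac12}\sum_b\frac{\Kl_b(\nu)\log(bN)}{b^{3/2}(1+by)}\ll B^{-\frac12}N^\e .
\end{align*}
Both contributions are $O(N^{-1/6+\e})$.
\end{proof}

\subsection{Proof of Theorem \ref{T:One} and the upper bound in Theorem \ref{T:Sharp}}
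If $N\ge\lfloor\sqrt n\rfloor$ is an integer, then $\nu\le4N^2$. Apply Proposition \ref{P:Identity} with $W=\mathbf 1_{[0,1]}$, and then Proposition \ref{P:Main}. For $m=1$ we get
\[
 s_1(n)-\sum_{k\le N,\,2\nmid k}T_{1,k}(n)\ll N^{-\frac16+\e},
\]
which is Theorem \ref{T:One}. For $m\ge2$ and $N=\lfloor\sqrt n\rfloor$ we get $E_m(n)\ll n^{m/2-3/4}$.\qed

\subsection{Proof of Theorem \ref{T:Exact} (1)}
By Proposition \ref{P:Identity}, the error is a fixed linear combination of integrals $\cJ_y(\Psi,U)$. Here $\Psi$ lies in a bounded subset of $\cS$ and $U$ has degree at most $m$. Choose $N_0\in[\sqrt n,2\sqrt n)$ such that $N/N_0$ is a power of $2$. Apply Proposition \ref{P:Height} with $y_0=N_0^{-2}$, and then Proposition \ref{P:Main} with $N_0$ in place of $N$. On $\cS$, the bound in Proposition \ref{P:Main} is proportional to a Sobolev norm, by linearity. So the error is $\ll(N_0/N)^{1-2\e}N_0^{m-3/2}$. For $m=1$ the last factor is replaced by $N_0^{-1/6+\e}$.\qed

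\section{Proof of the lower bounds}\label{S:Lower}

Both lower bounds come from the point $q=-1$ and rely on \eqref{E:Cm}.

\subsection{Proof of Theorem \ref{T:Exact} (2)}
Put $\vartheta_{b,t}(k):=0$ for even $k$, and let
\[
 M_{b,t}(K):=\frac1K\sum_{k\le K}\vartheta_{b,t}(k)\,e\!\left(\frac k{48}\right).
\]
By Lemma \ref{L:Terms} it suffices to show that $\sum_{b,t}(bt)^{-m}M_{b,t}(K)$ does not tend to $0$. This series converges uniformly in $K$. For each $a$, the condition $ak\equiv-t\pmod b$ fixes $k$ modulo $b$. As $b$ is even, there are at most $b/2$ values of $a$, and so $\limsup|M_{b,t}(K)|\le\frac12$.

Let $\gamma\in\Gamma$ map $\infty$ to $a/b$. The matrix $\gamma\nn(-1)\gamma^{-1}=\begin{psmallmatrix}1+ab&-a^2\\b^2&1-ab\end{psmallmatrix}$ has character $e(-\frac1{24})$. Multiplying $\sigma$ by it on the left replaces $(h,k)$ by $(h+at,k+bt)$, and changes $h/k$ and $h^*/k$ by $O_{b,t}(k^{-2})$. So \eqref{E:xi} gives
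\[
 \vartheta_{b,t}(k+bt)=e\!\left(-\tfrac1{24}\right)\vartheta_{b,t}(k)+o(1).
\]
Hence $M_{b,t}(K)\to0$ unless $bt\equiv2\pmod{48}$.

For $(b,t)=(2,1)$ we have $h=\frac{k+1}2$, $s(h,k)=\frac{(k-1)(k-5)}{24k}$, and $s(2h,k)=\frac{(k-1)(k-2)}{12k}$. Thus $\vartheta_{2,1}(k)=(-1)^ne(-\frac k{48})+o(1)$ for odd $k$, and $|M_{2,1}(K)|\to\frac12$. For the other pairs with $bt\equiv2\pmod{48}$, the integer $l:=|bt|/2>1$ is coprime to $6$ and determines the sign of $t$. The number of pairs with a given $l$ is at most the number $d(l)$ of divisors of $l$. Therefore
\[
 \liminf_{K\to\infty}\left|\sum_{b,t}\frac{M_{b,t}(K)}{(bt)^m}\right|\ge\frac1{2^{m+1}}\Bigg(1-\sum_{\substack{l>1\\\gcd(l,6)=1}}\frac{d(l)}{l^2}\Bigg)=\frac1{2^{m+1}}\left(2-\frac{\pi^4}{81}\right),
\]
which is positive.\qed

\subsection{Proof of the lower bound in Theorem \ref{T:Sharp}}
Let $N$ be a large integer, $H:=N^{1/5}$, $\nu_0:=N^2+\frac1{24}$, and $\beta_0:=\nu_0y$. We show that $|E_m(n)|\gg N^{m-3/2}$ for some $n\in[N^2,N^2+HN]$.

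Use Proposition \ref{P:Identity} with $W=\mathbf 1_{[0,1]}$. By Lemma \ref{L:Mean}, $\mathcal R_\beta$ and $\frac{\partial}{\partial\beta}\mathcal R_\beta$ have norm $O(N^{m-1+\e})$ in $L^1[0,1]$. For $n$ in our range we have $|\beta-\beta_0|\le H/N$. There are at most $H$ terms with $N<k\le\sqrt n$, and Lemma \ref{L:Terms} bounds them. Hence
\[
 e^{-2\pi\nu y}E_m(n)=\int_0^1\mathcal R_{\beta_0}(x)\,e(-\nu x)\,dx+O\!\left(HN^{m-2+\e}\right).
\]
Let $t_0:=(96\beta_0)^{-1/2}$ and $x_0:=\frac12+\frac{t_0}N$, and note that $\frac1{20}<t_0<\frac16$. Fix $V\in C_c^\infty((0,1))$ with $\widehat V(0)=1$, and consider the average
\[
 \mathcal E:=\frac1{HN}\sum_nV\!\left(\frac{n-N^2}{HN}\right)e(\nu x_0)\,e^{-2\pi\nu y}E_m(n).
\]
Apply Poisson summation in $n$ and write $x=\frac12+\frac tN$. The rapid decay of $\widehat V$ gives
\begin{equation}\label{E:Average}
 \mathcal E=\frac1N\int_{1/20}^{1/6}\mathcal R_{\beta_0}\!\left(\frac12+\frac tN\right)e\big(-N\beta_0(t-t_0)\big)\,\widehat V\big(H(t-t_0)\big)\,dt+o\!\left(N^{m-\frac32}\right).
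\end{equation}

If $\psi(k/N,N(kx-h))\ne0$ for an odd fraction $h/k$, then $k\le2N$ and $|x-\frac12|\ge\frac1k(\frac12-\frac3N)>\frac1{6N}$. So $\mathcal R_{\beta_0}=S_m$ in \eqref{E:Average}. Similarly, if $Z_{a/b}\ne0$ for some $a/b\ne\frac12$, then $b\le N/2$ and $|x-\frac12|\ge\frac1{4b}\ge\frac1{2N}$. So in the range of \eqref{E:Average}, Lemma \ref{L:Even} gives
\[
 Y_m(\mathbf g(\tau))=C_m\left(\frac{iN}{4t}\right)^m+O\!\left(N^{m-1+\e}\right).
\]
With $\gamma=\begin{psmallmatrix}1&0\\2&1\end{psmallmatrix}$, the expansion of $F$ at the cusp $\frac12$ reads
\[
 F(\tau)=\chi(\gamma)\sum_{\mu\in\frac1{24}+\N_0}s_0\!\left(\mu-\tfrac1{24}\right)e\!\left(-\frac\mu2-\frac{\mu N}{4t}\right)\exp\left(-\frac{\pi\mu}{2t(t+i/N)}\right).
\]
In particular $F$ is bounded there, and the error in $Y_m$ contributes $O(N^{m-2+\e})$.

In the $\mu$-th term of \eqref{E:Average} the phase is $-N(\frac\mu{4t}+\beta_0t)$. For $\mu\ge\frac{25}{24}$ its derivative is $\gg N\mu$, so these terms contribute $O(HN^{m-2})$ in total. For $\mu=\frac1{24}$ it has a nondegenerate stationary point at $t_0$. Apart from the factor $N^{m-1}$, the amplitude has modulus $\asymp1$ at $t_0$ by \eqref{E:Cm}, and its first two derivatives are $O(H^2)$. By stationary phase, this term is $N^{m-1}$ times a quantity of modulus $\asymp N^{-1/2}$, up to an error $O(H^2N^{m-2})$. Thus $|\mathcal E|\asymp N^{m-3/2}$, and the claim follows.\qed

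\section{Outlook}\label{S:Outlook}

For $m=1$ we have not determined the order of the error at $\sqrt n$. We have shown that $E_1(n)$ is $O(n^{-1/12+\e})$ and is not $o(n^{-1/4})$. We expect $-\frac14$ to be the correct exponent. However, the contribution of $q=-1$ has the shape of the Voronoi series in the Gauss circle problem, so closing the gap may be difficult.

It would also be interesting to treat all moments at once, by finding an exact formula for $\sum_{\lambda\in\mathcal D_n}e^{t\srp(\lambda)}$. The cosine that leads to \eqref{E:Cm} suggests that the terms of such a formula can grow exponentially in $\sqrt k$. One would then need versions of our estimates that are uniform in $m$.

\end{document}
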